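\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\tr}{Tr}

\title[Geometrical Berezin-Li-Yau inequalities]{A short proof of the geometrical Berezin-Li-Yau inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P15; Secondary 47A75}

\begin{document}

\begin{abstract}
Geisinger, Laptev and Weidl showed that for Riesz means of order $\sigma \geq 3/2$ the Berezin inequality remains true when a Hardy term is subtracted from the spectral parameter. They deduced a remainder that depends on the geometry of the boundary. We give a short, self-contained proof of both results, for the same sets and exponents and with the same constants.

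On an interval the bound follows from Jensen's inequality, and each further dimension is gained by completing one square. No Lieb-Thirring inequality is assumed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Consider the Dirichlet Laplacian $-\Delta_\Omega$ on an open set $\Omega \subset \R^d$, that is, the operator in $L^2(\Omega)$ generated by the form $\|\nabla \varphi\|^2$ on $H^1_0(\Omega)$. For $\La > 0$ we write its Riesz means as
$$
T_\sigma(\Omega,\La) \, = \, \tr \left( -\Delta_\Omega - \La \right)_-^\sigma \, \in \, [0,\infty] \, ,
$$
where $x_\pm = \max(\pm x,0)$. If the volume $|\Omega|$ is finite, this is the sum $\sum_k (\La - \lambda_k)_+^\sigma$ over the eigenvalues. For $\sigma \geq 1$ the inequality of Berezin \cite{Be} and Li and Yau \cite{LY} states that
\begin{equation}
\label{eq:berezin}
T_\sigma(\Omega,\La) \, \leq \, L^{cl}_{\sigma,d} \, |\Omega| \, \La^{\sigma+d/2} \, , \qquad
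L^{cl}_{\sigma,d} \, = \, \frac{\Gamma(\sigma+1)}{(4\pi)^{d/2} \, \Gamma(\sigma+1+d/2)} \, .
\end{equation}

The right hand side is the leading term of Weyl's law. For sufficiently regular sets the next term is negative and of order $\La^{\sigma+(d-1)/2}$, see \cite{Iv}, which leaves room for a correction in \eqref{eq:berezin}. Melas \cite{Me} found one of lower order, and Weidl \cite{We} reached the order of the second term for $\sigma \geq 3/2$. For the same exponents Geisinger, Laptev and Weidl \cite{GLW} proved
\begin{equation}
\label{eq:intro}
T_\sigma(\Omega,\La) \, \leq \, L^{cl}_{\sigma,d} \int_\Omega \left( \La - \frac{1}{4 \, d(x,u)^2} \right)_+^{\sigma+d/2} dx \, ,
\end{equation}
where $d(x,u)$ is the distance from $x$ to $\partial\Omega$ along the line with a fixed direction $u$. Averaging over $u$, they obtained a remainder expressed through the shape of the boundary. Larson \cite{Lar} built on these results to treat arbitrary convex domains. For other improvements of \eqref{eq:berezin} see \cite{FL,FLP}.

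The only proof of \eqref{eq:intro} known to us is the original one, which has two substantial parts. The first is the case of an interval. There the sum and the integral are evaluated, estimated separately and compared by means of a quartic polynomial, and a bounded range of the parameter is left to a check by hand. The second is the sharp Lieb-Thirring inequality for operator-valued potentials of Laptev and Weidl \cite{LW}. It is obtained by approximation from the matrix-valued case, which rests either on trace formulae from scattering theory \cite{LW} or on the commutation method of Benguria and Loss \cite{BL1}. In this paper we replace each of the two parts by a short calculation.

Section \ref{sec:1d} deals with the interval. The idea is to work on $(0,\pi)$ with the weight $1/(4\sin^2 t) - 1/12$, which dominates the Hardy term. For this weight the desired bound is just Jensen's inequality after a change of variables.

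In section \ref{sec:higher} we bound the Riesz means of $\Omega$ by those of its hyperplane sections. Induction on the dimension, as in \cite{Lap,LW}, then gives \eqref{eq:intro}. The bound for sections is a known consequence of \cite{LW}, but we prove it directly, by expanding one square formed from finitely many test functions. For completeness we close with the averaging argument of \cite{GLW}, in condensed form.

The square is closely related to recent work on one-dimensional Lieb-Thirring inequalities. Read and Schulz \cite{RS}, extending an idea from \cite{BL2}, settled the exponent $1$ by completing a square that involves the cumulative Gram matrix of an orthonormal family. The preprints \cite{O1,O2} treat exponents strictly between $1/2$ and $3/2$. They use a path of symmetric matrices joining $K$ and $-K$, where $-K^2$ is the diagonal matrix of the energies, and they find this path by a continuation argument. All three papers refer to the earlier literature for the exponent $3/2$. Our observation is that at this exponent the explicit path from which that continuation starts, a weighted cumulative Gram matrix, already gives the sharp constant.

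Like \cite{GLW}, we obtain nothing for $1 \leq \sigma < 3/2$ when $d \geq 2$.

\section{The one-dimensional estimate}
\label{sec:1d}

Let $I \subset \R$ be an open interval and put $\delta(t) = \operatorname{dist}(t,\R \setminus I)$. Throughout, $\inf \emptyset = \infty$ and $1/\infty = 0$. The following is Lemma 1 of \cite{GLW}.

\begin{lemma}
\label{lem:1d}
If $\sigma \geq 1$ and $\La > 0$, then
$$
T_\sigma(I,\La) \, \leq \, L^{cl}_{\sigma,1} \int_I \left( \La - \frac{1}{4\delta(t)^2} \right)_+^{\sigma+1/2} dt \, .
$$
\end{lemma}

\begin{proof}
For unbounded $I$ the right hand side is infinite. By scaling we may therefore take $I = (0,\pi)$, with eigenvalues $k^2$, $k \geq 1$. The function $f(E) = (\La + \frac1{12} - E)_+^\sigma$ is convex, and the mean of $q^2$ over $(k-\frac12,k+\frac12)$ is $k^2 + \frac1{12}$. Jensen's inequality gives
\begin{equation}
\label{eq:jensen}
T_\sigma(I,\La) \, = \, \sum_{k \geq 1} f\left( k^2 + \tfrac1{12} \right) \, \leq \, \int_{1/2}^\infty f(q^2) \, dq \, .
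\end{equation}

The last expression is a phase-space integral. Indeed, substituting $p = r \cos\alpha$, $\frac12 \cot t = r \sin\alpha$, and then $q^2 = r^2 + \frac14$, we find
\begin{align*}
\frac1{2\pi} \int_0^\pi \!\! \int_\R f\left( p^2 + \frac{1}{4\sin^2 t} \right) dp \, dt
\, &= \, \frac1{2\pi} \int_0^\infty \!\! \int_0^{2\pi} \frac{2r \, f(r^2+\frac14)}{1+4r^2\sin^2\alpha} \, d\alpha \, dr \\
&= \, \int_0^\infty \frac{2r \, f(r^2+\frac14)}{\sqrt{1+4r^2}} \, dr \, = \, \int_{1/2}^\infty f(q^2) \, dq \, .
\end{align*}
Since $\frac1{2\pi}\int_\R (E-p^2)_+^\sigma \, dp = L^{cl}_{\sigma,1} E_+^{\sigma+1/2}$, inequality \eqref{eq:jensen} reads
\begin{equation}
\label{eq:sine}
T_\sigma(I,\La) \, \leq \, L^{cl}_{\sigma,1} \int_0^\pi \left( \La + \frac1{12} - \frac{1}{4\sin^2 t} \right)_+^{\sigma+1/2} dt \, .
\end{equation}
Finally, for $0 < t \leq \pi/2$ the partial fraction expansion of $1/\sin^2 t$ and the convexity of $x^{-2}$ show that
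$$
\frac1{\sin^2 t} - \frac1{t^2} \, = \, \sum_{n \geq 1} \left( \frac1{(n\pi-t)^2} + \frac1{(n\pi+t)^2} \right) \, \geq \, \sum_{n \geq 1} \frac{2}{n^2\pi^2} \, = \, \frac13 \, .
$$
By symmetry about $\pi/2$ we get $1/(4\sin^2 t) - 1/12 \geq 1/(4\delta(t)^2)$ on all of $I$, and the lemma follows from \eqref{eq:sine}.
\end{proof}

\begin{remark}
The phase-space identity above is the classical evaluation of the action for the trigonometric P\"oschl-Teller potential. The bound \eqref{eq:sine} is stronger than the lemma. For $\sigma = 1$ it is an equality whenever $\La + \frac1{12} = (n+\frac12)^2$ with $n \in \mathbb{N}$, because $f$ is then affine on each of the ranges where Jensen's inequality was applied.
\end{remark}

\section{Estimates in higher dimensions}
\label{sec:higher}

We now pass from intervals to general open sets. We first fix a direction and afterwards average over all directions.

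\subsection{The bound with a Hardy term}
For $x \in \Omega$ and a unit vector $u \in \Sph^{d-1}$ let
$$
d(x,u) \, = \, \inf \left\{ |t| \, : \, t \in \R \, , \ x + tu \notin \Omega \right\} .
$$
This function is lower semicontinuous, since $\Omega$ is open. The next statement is Theorem 4 of \cite{GLW}.

\begin{theorem}
\label{thm:hardy}
For every open set $\Omega \subset \R^d$, $d \geq 1$, and all $u \in \Sph^{d-1}$, $\sigma \geq 3/2$ and $\La > 0$,
$$
\tr \left( -\Delta_\Omega - \La \right)_-^\sigma \, \leq \, L^{cl}_{\sigma,d} \int_\Omega \left( \La - \frac{1}{4 \, d(x,u)^2} \right)_+^{\sigma+d/2} dx \, .
$$
\end{theorem}

The only spectral theory we need is the usual variational formula: for $\sigma \geq 1$,
\begin{equation}
\label{eq:var}
T_\sigma(\Omega,\La) \, = \, \sup \, \sum_{j} \left( \La - \|\nabla \varphi_j\|^2 \right)_+^\sigma \, ,
\end{equation}
where the supremum runs over finite $L^2$-orthonormal families of real functions in $C_0^\infty(\Omega)$. We recall why it holds. By Jensen's inequality for the spectral measure, the $j$-th term is at most $\langle \varphi_j, (-\Delta_\Omega-\La)_-^\sigma \varphi_j \rangle$, so the sum is at most the trace. Conversely, by density and Gram-Schmidt orthonormalisation we may admit families in $H_0^1(\Omega)$, and then insert eigenfunctions. If there is essential spectrum below $\La$, we insert instead arbitrarily many functions from the spectral subspace of $[0,\La']$, for a suitable $\La' < \La$, and both sides are infinite.

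For $d \geq 2$ write $x = (s,y) \in \R \times \R^{d-1}$ and $\Omega_s = \{ y : (s,y) \in \Omega \}$. Empty sections have Riesz means zero. A compact subset of $\Omega_s$ lies in all nearby sections, so by \eqref{eq:var} the function $(s,\La) \mapsto T_\sigma(\Omega_s,\La)$ is lower semicontinuous, hence measurable.

\begin{lemma}
\label{lem:slice}
If $\Omega \subset \R^d$ is open, $d \geq 2$, $\sigma \geq 3/2$ and $\La > 0$, then
$$
T_\sigma(\Omega,\La) \, \leq \, L^{cl}_{\sigma,1} \int_\R T_{\sigma+1/2}(\Omega_s,\La) \, ds \, .
$$
\end{lemma}

\begin{proof}
We begin with $\sigma = 3/2$, where $L^{cl}_{3/2,1} = 3/16$. Let $\varphi_1,\dots,\varphi_N$ be a family as in \eqref{eq:var}, extended by zero to $\R^d$. Discarding the members that do not contribute, we may write $\La - \|\nabla\varphi_j\|^2 = \kappa_j^2$ with $\kappa_j > 0$. The column vector $\psi$ with entries $\sqrt{2\kappa_j} \, \varphi_j$ satisfies
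\begin{equation}
\label{eq:energy}
\int_{\R^d} \left( \La |\psi|^2 - |\nabla\psi|^2 \right) dx \, = \, 2 \sum_j \kappa_j^3 \, .
\end{equation}
Put $K = \operatorname{diag}(\kappa_1,\dots,\kappa_N)$ and define symmetric $N \times N$ matrices by
$$
G(s) \, = \, \int_{\R^{d-1}} \psi(s,y) \, \psi(s,y)^{\mathsf T} \, dy \, , \qquad
P(s) \, = \, -K + \int_{-\infty}^s G(t) \, dt \, .
$$
The function $G$ is smooth and compactly supported, and $\int_\R G \, ds = 2K$ by orthonormality. Hence $P' = G$ and $P(\pm\infty) = \pm K$. Expanding a square, we obtain
\begin{align*}
0 \, \leq \, \int |\partial_s\psi + P\psi|^2 \, dy
\, &= \, \int |\partial_s\psi|^2 \, dy + \tr (PG') + \tr (P^2G) \\
&= \, \int |\partial_s\psi|^2 \, dy - \tr G^2 + \frac{d}{ds} \tr \left( PG + \tfrac13 P^3 \right) .
\end{align*}
The integral of the last term over $s \in \R$ is $\frac23 \sum_j \kappa_j^3$. We integrate and add \eqref{eq:energy}. The terms containing $\partial_s \psi$ cancel, which leaves
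\begin{equation}
\label{eq:key}
\frac43 \sum_j \kappa_j^3 \, \leq \, \int_\R \left[ \, \int_{\Omega_s} \left( \La|\psi|^2 - |\nabla_y\psi|^2 \right) dy - \tr G(s)^2 \right] ds \, .
\end{equation}

Now fix $s$. The square bracket does not change when $\psi(s,\cdot)$ is multiplied by an orthogonal matrix, so in estimating it we may assume that $G(s)$ is diagonal. The non-zero entries of $\psi(s,\cdot)$ then have the form $\sqrt{g_i} \, e_i$, with $g_i > 0$ and real orthonormal $e_i \in C_0^\infty(\Omega_s)$. Thus the bracket equals
$$
\sum_i \left( g_i \left( \La - \|\nabla e_i\|^2 \right) - g_i^2 \right) \, \leq \, \frac14 \sum_i \left( \La - \|\nabla e_i\|^2 \right)_+^2 \, \leq \, \frac14 \, T_2(\Omega_s,\La) \, ,
$$
by \eqref{eq:var} for $\Omega_s$. We insert this into \eqref{eq:key} and take the supremum over the families $\{\varphi_j\}$ to get
\begin{equation}
\label{eq:32}
T_{3/2}(\Omega,\La) \, \leq \, \frac3{16} \int_\R T_2(\Omega_s,\La) \, ds \, .
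\end{equation}

For $\sigma = 3/2 + \beta$ with $\beta > 0$ we follow Aizenman and Lieb \cite{AL}. Replace $\La$ by $\La - \tau$ in \eqref{eq:32} and integrate against $\tau^{\beta-1} d\tau$ over $(0,\La)$. Since
$$
\int_0^\infty \tau^{\beta-1} (E-\tau)_+^\gamma \, d\tau \, = \, B(\beta,\gamma+1) \, E_+^{\gamma+\beta} \, ,
$$
the spectral theorem and Tonelli's theorem give the claim with the constant $\frac3{16} B(\beta,3)/B(\beta,\frac52) = L^{cl}_{\sigma,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
We use induction on $d$. For $d = 1$ both sides are additive over the component intervals of $\Omega$, and Lemma \ref{lem:1d} applies.

For $d \geq 2$ choose Cartesian coordinates $(s,y)$ in which $u$ is orthogonal to the $s$-axis. The line through $x = (s,y)$ with direction $u$ stays in the hyperplane of constant $s$, so $d(x,u)$ is the same for $\Omega$ and for $\Omega_s$. Lemma \ref{lem:slice} and the induction hypothesis with exponent $\sigma + 1/2$ yield
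$$
T_\sigma(\Omega,\La) \, \leq \, L^{cl}_{\sigma,1} \, L^{cl}_{\sigma+1/2,d-1} \int_\R \int_{\Omega_s} \left( \La - \frac{1}{4 \, d((s,y),u)^2} \right)_+^{\sigma+d/2} dy \, ds \, .
$$
The product of the two constants is $L^{cl}_{\sigma,d}$.
\end{proof}

\begin{remark}
Let $l = l(x,u)$ be the length of the component of $\Omega \cap (x + \R u)$ that contains $x$. Starting the same induction from \eqref{eq:sine}, we see that wherever $l$ is finite the Hardy term in Theorem \ref{thm:hardy} can be replaced by the larger weight
$$
\frac{\pi^2}{l^2} \left( \frac{1}{4\sin^2 \left( \pi \, d(x,u)/l \right)} - \frac1{12} \right) .
$$
\end{remark}

\subsection{The geometric remainder}
We recall the quantities introduced in \cite{GLW}. For $x \in \Omega$ let $\Omega(x)$ consist of the points $z$ for which the segment $[x,z]$ lies in $\Omega$. Put
$$
F(x) \, = \, \R^d \setminus \overline{\Omega(x)} \, , \qquad \delta(x) \, = \, \operatorname{dist} (x,F(x)) \, .
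$$
For $a \in F(x)$ let $B_x(a)$ be the open ball with centre $a$ and radius $|x-a|$. Where $\delta(x)$ is finite, set
$$
\rho_a(x) \, = \, \frac{|B_x(a) \cap F(x)|}{|B_x(a)|} \, , \qquad
\rho(x) \, = \, \inf_{\varepsilon > 0} \ \sup_{\substack{a \in F(x) \\ |x-a| < \delta(x)+\varepsilon}} \rho_a(x) \, .
$$
The remainder is governed by
$$
M_\Omega(\La) \, = \, \int_{\{ x \in \Omega \, : \, \delta(x) < 1/(4\sqrt\La) \}} \rho(x) \, dx \, ,
$$
and Theorem 5 of \cite{GLW} reads as follows.

\begin{theorem}
\label{thm:geom}
If $\Omega \subset \R^d$, $d \geq 2$, is open and $|\Omega| < \infty$, then for $\sigma \geq 3/2$ and $\La > 0$
$$
\tr \left( -\Delta_\Omega - \La \right)_-^\sigma \, \leq \, L^{cl}_{\sigma,d} \, \La^{\sigma+d/2} \left( |\Omega| - 2^{1-d} M_\Omega(\La) \right) .
$$
\end{theorem}

\begin{proof}
Let $\nu$ be the uniform probability measure on $\Sph^{d-1}$ and let
$$
U(x) \, = \, \big\{ u \in \Sph^{d-1} \, : \, d(x,u) \leq 1/(2\sqrt\La) \big\} \, .
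$$
The integrand in Theorem \ref{thm:hardy} never exceeds $\La^{\sigma+d/2}$, and it vanishes for $u \in U(x)$. Integration against $\nu$ therefore gives
$$
T_\sigma(\Omega,\La) \, \leq \, L^{cl}_{\sigma,d} \, \La^{\sigma+d/2} \left( |\Omega| - \int_\Omega \nu(U(x)) \, dx \right) .
$$
It remains to prove the pointwise bound $\nu(U(x)) \geq 2^{1-d}\rho(x)$ for $\delta(x) < 1/(4\sqrt\La)$.

Take any $a \in F(x)$ with $r = |x-a| < 1/(4\sqrt\La)$, and put $S = B_x(a) \cap F(x)$. Each point of $S$ has the form $x + tu$ with $u \in \Sph^{d-1}$ and $0 < t < 2r$. It does not belong to $\Omega(x)$, so $d(x,u) \leq t$ and $\pm u \in U(x)$. Hence both $S$ and its reflection $2x - S$ lie in the sector
$$
\left\{ x + tu \, : \, 0 < t < 2r \, , \ u \in U(x) \right\} ,
$$
whose volume is $2^d \, |B_x(a)| \, \nu(U(x))$. The two sets are disjoint, because $B_x(a)$ and its reflection are. Comparing volumes, we get $\nu(U(x)) \geq 2^{1-d} \rho_a(x)$. For small $\varepsilon$ this covers every $a$ in the definition of $\rho(x)$, and the bound follows.
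\end{proof}

\end{document}
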